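\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\env}{env}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\DWF}{DWF}

\begin{document}
\title[Generalized H\"ormander spaces through wave packets]{Generalized H\"ormander spaces of distributions through wave packets:\\ a short proof of the duality theorem}
\author{Claude}
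\date{Autonomous unpublished manuscript}

\begin{abstract}
Dabrowski determined the duals, completions and bornologifications of the spaces of distributions with wave front set in an arbitrary cone, and showed that all the resulting spaces are nuclear. We give a short, self-contained proof of his theorem. One frame of wave packets, independent of the cone, identifies each of these spaces with a complemented subspace of a K\"othe sequence space. The theorem then reduces to a computation of K\"othe duals and a lemma on compact sets of sequences.
\end{abstract}

\maketitle

\section*{Introduction}

H\"ormander \cite{Ho71} introduced the space $\D'_\Gamma$ of distributions with wave front set in a closed cone $\Gamma$ in order to extend products and pull-backs to distributions. After Radzikowski's work \cite{Ra} it became a standard tool of quantum field theory on curved spacetimes, where open cones are needed as well. Dabrowski and Brouder \cite{DB} found that in general $\D'_\Gamma$ is complete but not bornological, while its dual, which is defined by an open cone, is bornological but not complete. Dabrowski \cite{D1} then described the missing completion and bornologification, and did so for every cone.

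His description uses the dual wave front set $\DWF(u)$, the union of the Sobolev wave front sets of $u$. For cones $\gamma\subset\Lambda\subset\overline\gamma$ in the cotangent bundle $\dot T^*U$ of a manifold, with the zero section removed, put
\[
\D'_{\gamma,\Lambda}=\{u\in\D'(U):\DWF(u)\subset\gamma,\ \WF(u)\subset\Lambda\},\qquad
\E'_{\gamma,\Lambda}=\D'_{\gamma,\Lambda}\cap\E'(U).
\]
When $\Lambda=\gamma$ these spaces carry an inductive limit topology $\I_{iii}$, recalled in section \ref{s:def}. The purpose of this paper is to give a simpler proof of the following result.

\begin{theorem}[{\cite[Theorem 1]{D1}}]\label{main}
Let $\gamma\subset\dot T^*U$ be an arbitrary cone and $\lambda=-\gamma^c$.
\begin{enumerate}
\item The action of distributions on test functions extends to a duality pairing of $\D'_{\gamma,\gamma}$ with $\E'_{\lambda,\lambda}$, continuous in each variable for $\I_{iii}$. On both spaces the Mackey topology $\I$ equals $\I_{iii}$.
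\item There are commutative diagrams
\[
\begin{CD}
(\D'_{\gamma,\gamma},\I^{born}) @>>> (\D'_{\gamma,\overline\gamma},\hat\I^{born})\\
@VVV @VVV\\
(\D'_{\gamma,\gamma},\I) @>>> (\D'_{\gamma,\overline\gamma},\hat\I)
\end{CD}
\qquad\quad
\begin{CD}
(\E'_{\lambda,\lambda},\I^{born}) @>>> (\E'_{\lambda,\overline\lambda},\hat\I^{born})\\
@VVV @VVV\\
(\E'_{\lambda,\lambda},\I) @>>> (\E'_{\lambda,\overline\lambda},\hat\I)
\end{CD}
\]
whose horizontal arrows are completions and whose vertical arrows are bornologifications. In particular $\hat\I^{born}=\widehat{\I^{born}}$. If the cone of a diagram is open, its vertical arrows are topological identities.
\item In each of the following pairs, each space is the dual of the other and carries the Mackey topology:
\begin{align*}
&(\D'_{\gamma,\gamma},\I)\text{ and }(\E'_{\lambda,\lambda},\I),
&&(\D'_{\gamma,\gamma},\I^{born})\text{ and }(\E'_{\lambda,\overline\lambda},\hat\I),\\
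&(\D'_{\gamma,\overline\gamma},\hat\I)\text{ and }(\E'_{\lambda,\lambda},\I^{born}),
&&(\D'_{\gamma,\overline\gamma},\hat\I^{born})\text{ and }(\E'_{\lambda,\overline\lambda},\hat\I^{born}).
\end{align*}
\item The eight spaces are nuclear, strictly normal spaces of distributions. They have the sequential approximation property and their compact subsets are metrizable. Those which are bornological are ultrabornological. The two with topology $\hat\I^{born}$ are complete, nuclear, ultrabornological Montel spaces.
\item If $\gamma$, and hence $\lambda$, is both $F_\sigma$ and $G_\delta$, the eight spaces are quasi-LB spaces of class $\mathfrak G$.
\end{enumerate}
\end{theorem}

The proof in \cite{D1}, completed in \cite{D2} for the approximation property, compares a large family of inductive and projective topologies. It passes from closed to open to general cones, using the results of \cite{DB}, closed graph and metrizability theorems, the continuity of pull-backs \cite{BDH}, and a separate argument for the nuclearity of the bornologifications. Related spaces, defined by Sobolev or more general regularity outside a closed cone, are studied in \cite{PP,PPT}. We know of no other proof of Theorem \ref{main}.

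Here we expand distributions in wave packets $\phi_j$, each attached to a point $p_j$ of the cosphere bundle. Both wave front sets of $u$ can be read from the \emph{moduli} of its coefficients. The eight spaces thus become complemented subspaces of solid sequence spaces, in which nuclearity is immediate and the relevant compact or bounded sets are dominated by a single sequence. All cones and all eight spaces are treated at once. We use only the non-stationary phase estimate and textbook facts on distributions and locally convex spaces. Like Theorem \ref{main} itself, the paper concerns scalar distributions with arbitrary or compact support; the variants for bundles and other support conditions in \cite[section 7]{D1} are not discussed.

The ingredients have their own history. Wave packets of this shape go back to C\'ordoba and Fefferman \cite{CF}, and our frame is a periodic version of those in \cite{BN,DY}. That packet coefficients detect wave front sets is well known, see \cite{dHGR,KKI}. Gabor frames are used in \cite{DN} to embed other spaces of distributions as complemented subspaces of sequence spaces. Proposition \ref{kothe} is essentially classical \cite[\S30]{Ko}, \cite[6.1]{Pi}. Lemma \ref{plank} is a weak form of Ball's plank theorem \cite{Ba}. Three ideas come from \cite[sections 5, 6.3, 6.4]{D1}: testing on a single ray, indexing neighborhoods of a cone by $\N^\N$, and using random series inside a compact disk.

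Part 1 contains the analysis. Section \ref{s:def} gives the definitions, section \ref{s:frame} constructs the packets, and section \ref{s:seq} translates wave front sets and $\I_{iii}$ into conditions on sequences. Part 2 contains the functional analysis. Section \ref{s:kothe} treats sequence spaces, section \ref{s:proof} deduces statements (1)--(4), and section \ref{s:qlb} proves (5).

\part{Generalized H\"ormander spaces and wave packet expansions}

Let $U$ be a second countable smooth manifold of dimension $d\ge1$, without boundary. Scalars are complex. We fix a smooth positive density $\mu$, so that functions act as distributions by $\langle f,g\rangle=\int fg\,d\mu$, and we give $\D'(U)$ its strong topology. Cones are identified with subsets of the cosphere bundle $X=\dot T^*U/\R_+^*$, which is locally compact, metrizable and $\sigma$-compact.

\section{Wave front sets and the inductive topology}\label{s:def}

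Fix an atlas of $U$. Let $f\in\D(U)$ be supported in one of its charts, $V\subset\R^d\setminus\{0\}$ a closed cone, $N\in\N$, and $B\subset\D(U)$ a bounded set. The \emph{basic seminorms} are
\[
P_{N,f,V}(u)=\sup_{\eta\in V}(1+|\eta|)^N|\widehat{fu}(\eta)|,\qquad
P_B(u)=\sup_{g\in B}|\langle u,g\rangle|.
\]
They are lower semicontinuous on $\D'(U)$, and those of the first kind may be infinite. We attach to them the compact subsets $\Sigma(P_{N,f,V})=\supp f\times V$ and $\Sigma(P_B)=\emptyset$ of $X$.

A point $p\in X$ is outside $\DWF(u)$ if, for every $N$ and every chart around its base point, $p$ has a neighborhood $O$ such that $P_{N,f,V}(u)<\infty$ whenever $\supp f\times V\subset O$. It is outside $\WF(u)$ if $O$ can be chosen independently of $N$.

For a closed cone $\Pi$, possibly empty, the space $\D'_\Pi=\D'_{\Pi,\Pi}$ carries the topology defined by the basic seminorms $P$ with $\Sigma(P)\cap\Pi=\emptyset$. On $\D'_{\gamma,\gamma}$, the topology $\I_{iii}$ of \cite[section 3]{D1} is the locally convex inductive limit of the spaces $\D'_\Pi$, over all closed cones $\Pi\subset\gamma$. On $\E'_{\gamma,\gamma}$ it is the inductive limit, over compact sets $K\subset U$, of the subspaces $\{u:\supp u\subset K\}$ of $(\D'_{\gamma,\gamma},\I_{iii})$.

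\section{A frame of wave packets}\label{s:frame}

Choose charts $U_1,U_2,\dots$, each identified with an open subset of $(-1,1)^d$, and real functions $\chi_l\in\D(U_l)$ with $\sum\chi_l^2=1$, whose supports $K_l$ are nonempty and form a locally finite family. The packets will be indexed by a disjoint union $J=\bigsqcup_lJ_l$. Constants may depend on $l$, but never on $j\in J_l$. The packet $\phi_j$ has width $w_j^{-1}$ and frequency about $w_j^2$, so that both its position and its direction become sharp as $w_j\to\infty$.

\begin{lemma}\label{frame}
There are countable sets $J_l$ and, for $j\in J_l$, a function $\phi_j\in\D(U)$ supported in $K_l$, a number $w_j\ge1$ and a covector $(x_j,\xi_j)$ with $x_j\in K_l$ and $|\xi_j|\asymp w_j^2$, such that:
\begin{itemize}
\item[(a)] $\sum_{j\in J_l}w_j^{-2d-1}<\infty$;
\item[(b)] in the chart $U_l$ we have $\phi_j(x)=A_j(x)e^{i\xi_j\cdot x}$, where for all $\alpha$ and $N$
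\[
|\partial^\alpha A_j(x)|\le C_{\alpha,N}\,w_j^{d+|\alpha|}(1+w_j|x-x_j|)^{-N};
\]
\item[(c)] $\langle u,g\rangle=\sum_j\langle u,\overline{\phi_j}\rangle\langle\phi_j,g\rangle$ for $u\in\D'(U)$ and $g\in\D(U)$, with absolute convergence.
\end{itemize}
\end{lemma}

\begin{proof}
Take a real Littlewood--Paley partition $\sum_{k\ge0}\beta_k^2=1$ on $\R^d$, with $\beta_0$ compactly supported, $\beta_k$ supported in $4^{k-1}\le|\xi|\le4^{k+1}$ for $k\geq1$, and $|\partial^\alpha\beta_k|\le C_\alpha4^{-k|\alpha|}$. Take also a real $h\in\D((-1,1)^d)$ with $\sum_{\nu\in\Z^d}h(\cdot-\nu)^2=1$. Put
\[
\theta_{k,\nu}(\xi)=\beta_k(\xi)\,h(2^{-k}\xi-\nu),
\]
and discard the functions which vanish identically. For each $k$ there remain $O(2^{kd})$ of them. Each is supported in an open cube of side $2^{k+1}$, its derivatives of order $N$ are $O(2^{-kN})$, and $\sum\theta_{k,\nu}^2=1$.

On the torus $\T^d=(\R/2\pi\Z)^d$ let $Y_k=(2^{-k}\pi\Z/2\pi\Z)^d$, a subgroup with $2^{(k+1)d}$ elements. For $y\in Y_k$ put
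\[
\psi_{k,\nu,y}(x)=(2^{k+2}\pi)^{-d/2}\sum_{\xi\in\Z^d}\theta_{k,\nu}(\xi)e^{i\xi\cdot(x-y)}.
\]
Distinct integer points of $\supp\theta_{k,\nu}$ are incongruent modulo $2^{k+1}$. The orthogonality of the characters of $Y_k$ therefore gives, for $v\in\D'(\T^d)$,
\begin{equation}\label{torus}
\sum_{y\in Y_k}\Big(\int_{\T^d}v\,\overline{\psi_{k,\nu,y}}\,dx\Big)\psi_{k,\nu,y}=\theta_{k,\nu}(D)^2v.
\end{equation}

Let $J_l$ be the set of all $j=(l,k,\nu,y)$. View $U_l$ as a subset of $\T^d$, write $d\mu=m_l\,dx$ there, and set
\[
\phi_j=\chi_l\,m_l^{-1/2}\,\psi_{k,\nu,y},\qquad w_j=2^k.
\]
Let $\xi_j$ be any nonzero point of $\supp\theta_{k,\nu}$, and $x_j$ a point of $K_l$ closest to $y$ in $\T^d$. There are $O(2^{2kd})$ indices in $J_l$ with a given $k$, which proves (a).

For (b), $\partial^\alpha(e^{-i\xi_j\cdot x}\psi_{k,\nu,y})$ is bounded by the modulus of
\[
\sum_{\xi\in\Z^d}(\xi-\xi_j)^\alpha\theta_{k,\nu}(\xi)e^{i\xi\cdot(x-y)}.
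\]
Multiplying this sum by $(e^{i\tau}-1)^N$, where $\tau$ is a coordinate of $x-y$, replaces its coefficients by their $N$-th differences. These are $O(w_j^{|\alpha|-N})$, and $O(w_j^d)$ of them are nonzero. So the sum is $O\big(w_j^{d+|\alpha|}(1+w_j\operatorname{dist}(x,y))^{-N}\big)$ for every $N$. Since $|x-x_j|\le2\operatorname{dist}(x,y)$ for $x\in K_l$, Leibniz' rule gives (b).

From (b) we obtain on each $J_l$, for every $N$ and every bounded set $B\subset\D(U)$,
\begin{equation}\label{rough}
\|\phi_j\|_{C^N}=O(w_j^{d+2N}),\qquad P_B(\phi_j)=O(w_j^{d-N}).
\end{equation}
The second bound follows from $N$ integrations by parts, each of which gains $|\xi_j|^{-1}$ and loses $w_j$. By \eqref{rough} and (a), the series in (c) converges absolutely, so we may group its terms. Applying \eqref{torus} to $v=\chi_lm_l^{1/2}u$ and summing over $k,\nu$, we find that the terms with $j\in J_l$ add up to $\langle\chi_l^2u,g\rangle$. Summing over $l$ gives (c).
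\end{proof}

Let $p_j\in X$ be the class of $(x_j,\xi_j)$. A statement holds \emph{near $p$} if it holds for all $j$ with $p_j$ in some neighborhood of $p$. For a small neighborhood this involves only the finitely many $J_l$ such that $K_l$ contains the base point of $p$. We write $a_j=O(w_j^{-\infty})$, for numbers or for test functions, when the family $(w_j^na_j)$ is bounded for every $n$. By (b), if $\rho\in\D(U)$ equals $1$ around the base point of $p$, then
\begin{equation}\label{cutoff}
(1-\rho)\phi_j=O(w_j^{-\infty})\quad\text{in $\D(U)$, near $p$.}
\end{equation}

\begin{lemma}\label{estimates}
Let $f\in\D(U)$ be supported in any chart, $V$ a closed cone and $p\in X$.
\begin{itemize}
\item[(i)] For every $N\in\Z$, $\ \sup_{\eta\in\R^d}(1+|\eta|)^N|\widehat{f\phi_j}(\eta)|=O(w_j^{d+2N})$.
\item[(ii)] If $p\notin\supp f\times V$, then $P_{N,f,V}(\phi_j)=O(w_j^{-\infty})$ near $p$, on a neighborhood which does not depend on $N$.
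\item[(iii)] Suppose that $f$ is real and equals $1$ around the base point of $p$, and that $V$ is a neighborhood of the direction of $p$. For every $n\in\N$ there are a constant $C$ and a bounded set $B\subset\D(U)$ such that, near $p$ and for all $u\in\D'(U)$,
\[
w_j^n\,|\langle u,\overline{\phi_j}\rangle|\le C\,P_{n+3d,f,V}(u)+P_B(u).
\]
The neighborhood does not depend on $n$ or $u$.
\end{itemize}
\end{lemma}

\begin{proof}
Only finitely many $K_l$ meet $\supp f$, so in (i) and (ii) we may fix $l$. Let $z$ be the coordinate of the given chart and $x(z)$ that of $U_l$. Then
\[
\widehat{f\phi_j}(\eta)=\int f(z)A_j(x(z))\,e^{i(\xi_j\cdot x(z)-\eta\cdot z)}\,dz.
\]
The phase has gradient $\xi_j(z)-\eta$, where $\xi_j(z)={}^tx'(z)\xi_j$ has length $\asymp w_j^2$, and all its derivatives are $O(w_j^2+|\eta|)$. Suppose that
\begin{equation}\label{nonstat}
|\xi_j(z)-\eta|\ge c\,(w_j^2+|\eta|)\quad\text{on }K_l\cap\supp f,
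\end{equation}
for a fixed $c>0$. Then $M$ integrations by parts, as in \cite[Theorem 7.7.1]{Ho}, give for every $M$
\begin{equation}\label{decay}
|\widehat{f\phi_j}(\eta)|\le C_M\,w_j^{d+M}(w_j^2+|\eta|)^{-M}\le C_M\,(w_j^2+|\eta|)^{(d-M)/2}.
\end{equation}

(i) Condition \eqref{nonstat} holds unless $|\eta|\asymp w_j^2$. In that remaining range the trivial bound $O(w_j^d)$ on the integral suffices.

(ii) By \eqref{cutoff} we may replace $f$ by $\rho f$, where $\rho$ has small support and equals $1$ around the base point of $p$. If this point is outside $\supp f$, we can arrange $\rho f=0$. Otherwise the direction of $p$ is outside $V$. Then, for $p_j$ close to $p$ and $z\in\supp\rho$, the vectors $\xi_j(z)$ stay in a closed cone disjoint from $V$. So \eqref{nonstat} holds for $\rho f$ and all $\eta\in V$, and \eqref{decay} applies.

(iii) Write $d\mu=m\,dz$ and $g=mf$. By Plancherel's formula,
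\[
\langle u,\overline{\phi_j}\rangle=(2\pi)^{-d}\int_V\widehat{fu}\;\overline{\widehat{g\phi_j}}\,d\eta+\langle u,\overline{r_j}\rangle,\qquad
r_j=(1-f^2)\phi_j+m^{-1}fh_j,
\]
where $h_j$ is the inverse Fourier transform of $1_{V^c}\,\widehat{g\phi_j}$. By \eqref{cutoff}, and by (ii) for $g$ and the closure of $V^c$, we have $r_j=O(w_j^{-\infty})$ in $\D(U)$ near $p$. Take $B=\{w_j^n\overline{r_j}\}$ for these $j$. With $N=n+3d$, part (i) for the exponent $d+1-N$ bounds the integral by $CP_{N,f,V}(u)\,w_j^{3d+2-2N}$, and $3d+2-2N\le-n$.
\end{proof}

\section{Wave front sets of sequences}\label{s:seq}

A sequence $a\in\C^J$ is \emph{tempered} if on each $J_l$ it is $O(w_j^N)$ for some $N$. It has \emph{compact support} if it vanishes on all but finitely many $J_l$. A point $p$ is outside $\DWF(a)$ if for every $n$ we have $a_j=O(w_j^{-n})$ near $p$. It is outside $\WF(a)$ if the neighborhood can be chosen independently of $n$.

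An estimate $O(w_j^{-n})$ which holds near each point of a compact set holds on a neighborhood of that set. Hence $\WF(a)=\overline{\DWF(a)}$, and temperedness can be checked near each point. In the same way, Lemma \ref{frame}(a) gives the following criterion:
\begin{equation}\label{summable}
\text{if $a$ has compact support and is $O(w_j^{-2d-1})$ near every point, then }a\in\ell^1.
\end{equation}

For any $\gamma\subset X$ define the vector spaces
\[
\sD_0(\gamma)=\{a\text{ tempered}:\WF(a)\subset\gamma\},\qquad
\sD_1(\gamma)=\{a\text{ tempered}:\DWF(a)\subset\gamma\},
\]
and let $\sE_0(\gamma)$, $\sE_1(\gamma)$ be their subspaces of compactly supported sequences. By \eqref{rough} and Lemma \ref{estimates}(i),(ii), every basic seminorm $P$ satisfies
\begin{equation}\label{basic}
(P(\phi_j))_{j\in J}\in\sE_0(\Sigma(P)).
\end{equation}
Write $q_b(a)=\sum_j|a_jb_j|$. The K\"othe dual of a sequence space $F$ is $F^\times=\{b:q_b(a)<\infty\text{ for all }a\in F\}$. The shape of the diagrams in Theorem \ref{main} comes from the next lemma.

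\begin{lemma}\label{duals}
For every $\gamma\subset X$,
\[
\sD_0(\gamma)^\times=\sD_1(\gamma)^\times=\sE_1(\gamma^c),\qquad
\sE_0(\gamma)^\times=\sE_1(\gamma)^\times=\sD_1(\gamma^c).
\]
\end{lemma}

\begin{proof}
Let $a\in\sD_1(\gamma)$ and $b\in\sD_1(\gamma^c)$. Every point lies outside $\DWF(a)$ or outside $\DWF(b)$, and both sequences are tempered. So $ab$ is $O(w_j^{-2d-1})$ near every point. If one of them has compact support, $ab$ is summable by \eqref{summable}. It remains to prove $\sE_0(\gamma)^\times\subset\sD_1(\gamma^c)$ and $\sD_0(\gamma)^\times\subset\sE_1(\gamma^c)$.

Given $b$ outside the right-hand side, we choose distinct indices $j_1,j_2,\dots$ as follows, and put $a_j=1/b_j$ at these indices and $a_j=0$ elsewhere. Then $q_b(a)=\infty$.
\begin{itemize}
\item If $b$ is not tempered, choose them in one $J_l$, with $|b_{j_n}|\ge w_{j_n}^n$. Then $a\in\sE_0(\emptyset)$.
\item If some $p\in\gamma$ belongs to $\DWF(b)$, choose them with $p_{j_n}\to p$ and $|b_{j_n}|\ge w_{j_n}^{-N}$ for a fixed $N$. Then $a\in\sE_0(\{p\})$.
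\item If $b$ does not have compact support, choose them in distinct sets $J_l$, with $b_{j_n}\ne0$. Then $a\in\sD_0(\emptyset)$.
\end{itemize}
The first two cases prove the first inclusion, and all three prove the second.
\end{proof}

Define the analysis and synthesis maps by
\[
Tu=(\langle u,\overline{\phi_j}\rangle)_{j\in J},\qquad Sa=\sum_ja_j\phi_j.
\]

\begin{proposition}\label{dictionary}
The map $T$ sends distributions to tempered sequences, $S$ sends tempered sequences to distributions, and $ST=\mathrm{id}$. The series $Sa$ converges in $\D'_{\WF(a)}$. Moreover $T$ sends
\[
\D'_{\gamma,\gamma},\ \D'_{\gamma,\overline\gamma},\ \E'_{\gamma,\gamma},\ \E'_{\gamma,\overline\gamma}
\quad\text{into}\quad
\sD_0(\gamma),\ \sD_1(\gamma),\ \sE_0(\gamma),\ \sE_1(\gamma)
\]
respectively, and $S$ sends each of the latter spaces into the corresponding former one.
\end{proposition}

\begin{proof}
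A distribution has finite order on each $K_l$, so $Tu$ is tempered by \eqref{rough}. Lemma \ref{estimates}(iii) gives $\DWF(Tu)\subset\DWF(u)$ and $\WF(Tu)\subset\WF(u)$.

Let $a$ be tempered. If $P$ is a basic seminorm with $\Sigma(P)\cap\WF(a)=\emptyset$, then $\sum|a_j|P(\phi_j)<\infty$ by \eqref{basic} and Lemma \ref{duals}. Taking $P=P_B$ shows that $Sa$ converges in $\D'(U)$, and $ST=\mathrm{id}$ is Lemma \ref{frame}(c). By lower semicontinuity, $P(Sa)\le\sum|a_j|P(\phi_j)$ for every basic seminorm, and the same holds for the tails of the series. Hence $\WF(Sa)\subset\WF(a)$ and the series converges in $\D'_{\WF(a)}$.

Now let $p\notin\DWF(a)$ and $N\in\N$. Choose an open neighborhood $O$ of $p$ on which $a_j=O(w_j^{-3d-2N-1})$, and let $\supp f\times V\subset O$. The sequence $a_jP_{N,f,V}(\phi_j)$ is $O(w_j^{-2d-1})$ near the points of $O$ by Lemma \ref{estimates}(i), and near all other points by Lemma \ref{estimates}(ii). It is summable by \eqref{summable}, so $P_{N,f,V}(Sa)<\infty$. Thus $\DWF(Sa)\subset\DWF(a)$.

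Both maps preserve compactness of supports, because the family $(K_l)$ is locally finite. Together with $\WF(a)=\overline{\DWF(a)}$, these inclusions give the last statement.
\end{proof}

\begin{proposition}\label{inductive}
On $\D'_{\gamma,\gamma}$, the topology $\I_{iii}$ is defined by the seminorms $q_b\circ T$ with $b\in\sE_0(\gamma^c)$. On $\E'_{\gamma,\gamma}$, it is defined by those with $b\in\sD_0(\gamma^c)$.
\end{proposition}

\begin{proof}
We first show that these seminorms are continuous. Let $b\in\sE_0(\gamma^c)$ and let $\Pi\subset\gamma$ be closed. Near each $p\in X$ there is an estimate
\[
w_j^{2d+1}|b_j(Tu)_j|\le q(u),\qquad u\in\D'_\Pi,
\]
with $q$ a continuous seminorm on $\D'_\Pi$. Indeed, if $p\in\Pi$, then $b_j=O(w_j^{-\infty})$ near $p$. By \eqref{rough} the functions $w_j^{2d+1}b_j\overline{\phi_j}$ form a bounded set $B$ there, and we take $q=P_B$. If $p\notin\Pi$, we use the temperedness of $b$ and Lemma \ref{estimates}(iii), with $\supp f\times V$ disjoint from $\Pi$. Finitely many of these neighborhoods contain all the $p_j$ with $b_j\ne0$. By Lemma \ref{frame}(a), $q_b\circ T$ is therefore continuous on $\D'_\Pi$, and hence on $(\D'_{\gamma,\gamma},\I_{iii})$. If $b\in\sD_0(\gamma^c)$, then on the distributions supported in a fixed compact set only finitely many $J_l$ contribute to $q_b\circ T$, so the previous case applies.

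Conversely, let $q$ be a continuous seminorm on $\D'_{\gamma,\gamma}$ and put $b_j=q(\phi_j)$. The series $u=\sum(Tu)_j\phi_j$ converges in $\D'_{\WF(u)}$, so $q\le q_b\circ T$. On each $\D'_\Pi$ with $\Pi\subset\gamma$, the seminorm $q$ is bounded by a multiple of a finite sum of basic seminorms $P$ with $\Sigma(P)\cap\Pi=\emptyset$. Apply \eqref{basic} to these. The choice $\Pi=\emptyset$ shows that $b$ is tempered and has compact support. The choice $\Pi=\{p\}$ shows that $p\notin\WF(b)$ for every $p\in\gamma$. So $b\in\sE_0(\gamma^c)$.

If $q$ is a continuous seminorm on $\E'_{\gamma,\gamma}$, then again $q\le q_b\circ T$, because the partial sums of the series are supported in a fixed compact set. The bounds on $b$ now hold on each finite union of the $J_l$, which gives $b\in\sD_0(\gamma^c)$.
\end{proof}

\part{Duality in sequence spaces and functional analytic consequences}

\section{Functional analytic properties of K\"othe spaces}\label{s:kothe}

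Put $t_j=c_lw_j^{-2d-1}$ for $j\in J_l$, with constants $c_l>0$ so small that $\sum_jt_j<1$. Enumerate $J$. Let $e_j$ be the unit sequences, and $\pi_n$ the projection onto the first $n$ coordinates. The \emph{box} of a sequence $a$ and the \emph{envelope} of a nonempty set $B\subset\C^J$ are
\[
[a]=\{a'\in\C^J:|a'_j|\le|a_j|\text{ for all }j\},\qquad(\env B)_j=\sup_{a\in B}|a_j|.
\]
Call a subspace $F\subset\C^J$ \emph{stable} if it contains every $e_j$ and if $a\in F$ implies $[a/t]\subset F$. Since $1/t$ is tempered, the four spaces $\sD_r(\gamma)$, $\sE_r(\gamma)$, $r\in\{0,1\}$, are stable. This is the only property of them used in this section.

\begin{lemma}\label{plank}
Let $F$ be stable, and let $B\subset F$ be nonempty, absolutely convex and compact in $\C^J$. Then $\env B\in F$.
\end{lemma}

\begin{proof}
Put $b=\env B$ and choose $a^{(k)}\in B$ with $|a^{(k)}_k|=b_k$. Let $z_k$ be independent random variables, uniformly distributed in the unit disk. The series $a=\sum_kt_kz_ka^{(k)}$ converges in $\C^J$, and its sum lies in $B$. Suppose $b_j>0$. Given the $z_k$ with $k\ne j$, the number $a_j$ is uniformly distributed in a disk of radius $t_jb_j$. So the event $|a_j|<t_j^2b_j$ has probability at most $t_j^2$. Since $\sum t_j^2<1$, some $a\in B$ satisfies $b_j\le|a_j|/t_j^2$ for all $j$. By stability, $b\in F$.
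\end{proof}

\begin{proposition}\label{kothe}
Let $F$ and $G\subset F^\times$ be stable. Give $F$ the topology $|\sigma|(F,G)$ defined by the seminorms $q_b$, $b\in G$.
\begin{itemize}
\item[(i)] The boxes of $F$ are compact, and $\pi_n\to\mathrm{id}$ uniformly on bounded sets. The completion of $F$ is $G^\times$ with the topology $|\sigma|(G^\times,G)$.
\item[(ii)] $F$ is nuclear, its dual is $G$, and it carries the Mackey topology.
\item[(iii)] A nonempty set $B\subset F$ is bounded if and only if $\env B\in G^\times$.
\item[(iv)] If $G=F^\times$, then $F$ is ultrabornological.
\end{itemize}
\end{proposition}

\begin{proof}
(i) By dominated convergence, the topology on a box is that of $\C^J$, so boxes are compact. The convergence of $\pi_n$ follows from
\[
q_b(a-\pi_na)\le q_{b/t}(a)\,\sup_{j>n}t_j.
\]
This inequality also shows that $F$ is dense in $G^\times$. The latter is complete, because a Cauchy net converges coordinatewise and in each weighted $\ell^1$ space.

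(ii) The canonical map between the Banach spaces associated with $q_{b/t}$ and $q_b$ is a diagonal operator on $\ell^1$ with summable entries $t_j$. So $F$ is nuclear. By (i), the linear forms bounded by $q_b$ are given by the elements of $[b]$, so the dual is $G$. An absolutely convex $\sigma(G,F)$-compact set is compact in $\C^J$. By Lemma \ref{plank} it lies in a box of $G$, and is thus equicontinuous. So the topology is the Mackey topology.

(iii) If $B$ is bounded and $b\in G$, then $(\env B)_j|b_j|\le t_j\sup_Bq_{b/t}$, which is summable. The converse is clear.

(iv) Each box is the unit ball of a weighted $\ell^\infty$ space continuously included in $F$. It therefore suffices to show that a seminorm $q$ which is bounded on every box is continuous. Put $b_j=q(e_j)$. For $a\in F$ and $C=\sup_{[a/t]}q$ we have
\[
|a_j|b_j\le Ct_j,\qquad q(a-\pi_na)\le C\sup_{j>n}t_j.
\]
The first inequality gives $b\in F^\times$. The second gives $q(a)=\lim q(\pi_na)\le q_b(a)$.
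\end{proof}

\section{Duals, completions and bornologifications}\label{s:proof}

We now prove statements (1)--(4) of Theorem \ref{main}. For $r,s\in\{0,1\}$ put $F_r=\sD_r(\gamma)$ and $G_s=\sE_s(\gamma^c)$, and write
\[
\cF_0=\D'_{\gamma,\gamma},\qquad\cF_1=\D'_{\gamma,\overline\gamma},\qquad
\cG_0=\E'_{\lambda,\lambda},\qquad\cG_1=\E'_{\lambda,\overline\lambda}.
\]
Lemma \ref{duals} says that $F_r^\times=G_1$ and $G_s^\times=F_1$. Complex conjugation changes the sign of covectors in $\WF$, in $\DWF$ and in the basic seminorms. So Proposition \ref{dictionary} shows that
\[
T'v=\overline{T\overline v}=(\langle v,\phi_j\rangle)_j,\qquad S'b=\sum_jb_j\overline{\phi_j}
\]
define maps $T':\cG_s\to G_s$ and $S':G_s\to\cG_s$ with $S'T'=\mathrm{id}$.

Let $F_{rs}$ be $F_r$ with the topology $|\sigma|(F_r,G_s)$, and let $\cF_{rs}$ be $\cF_r$ with the topology pulled back by $T$. In the same way, $\cG_{sr}$ is $\cG_s$ with the seminorms $q_a\circ T'$, $a\in F_r$. By Proposition \ref{inductive}, $\cF_{00}$ and $\cG_{00}$ carry the topology $\I_{iii}$. We write the rest of the proof for $\cF_{rs}$. For $\cG_{sr}$, exchange $F$ with $G$ and $(T,S)$ with $(T',S')$.

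\subsection{Complemented embeddings}
We claim that $S:F_{rs}\to\cF_{rs}$ is continuous. On tempered sequences, $TS$ is given by the Hermitian matrix $M_{jk}=\langle\phi_k,\overline{\phi_j}\rangle$, with absolutely convergent sums. Let $b\in G_s$. By dominated convergence, $TS$ is continuous on $[b]$ for the topology of $\C^J$. The image $TS[b]$ is thus absolutely convex and compact, and it lies in $G_s$ by Proposition \ref{dictionary}. Its envelope is the sequence $b'_j=\sum_k|M_{jk}||b_k|$, so $b'\in G_s$ by Lemma \ref{plank}. Since $|M_{jk}|=|M_{kj}|$,
\[
q_b(TSa)\le\sum_{j,k}|b_j||M_{jk}||a_k|=q_{b'}(a),
\]
which proves the claim.

Hence $T$ identifies $\cF_{rs}$ with a complemented subspace of $F_{rs}$, and $S$ is a quotient map. Nuclearity passes to subspaces, and completeness to closed subspaces. Quotients of Mackey or ultrabornological spaces are again Mackey or ultrabornological. Proposition \ref{kothe} therefore shows that every $\cF_{rs}$ is a nuclear Mackey space, that $\cF_{1s}$ is complete, and that $\cF_{r1}$ is ultrabornological. Compact subsets of $\cF_{rs}$ are metrizable, because $T$ is a continuous injection into $\C^J$.

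\subsection{Normality and approximation}
Let $B\subset\D(U)$ be bounded. By \eqref{basic}, the sequence $c=(P_B(\phi_j))_j$ belongs to $\sE_0(\emptyset)$. The inequality $P_B\le q_c\circ T$ shows that $\cF_{rs}\to\D'(U)$ is continuous. For tempered $b$ and $g\in B$ we have $q_b(T\overline g)\le q_b(c)<\infty$. So the inclusion $\D(U)\to\cF_{rs}$ is bounded, and it is continuous because $\D(U)$ is bornological.

The finite rank operators $S\pi_nT$ take values in $\D(U)$. By Proposition \ref{kothe}(i) they converge to the identity of $\cF_{rs}$ uniformly on bounded sets, in particular on precompact sets. This is the sequential approximation property. It also shows that $\D(U)$ is sequentially dense, so $\cF_{rs}$ is strictly normal.

\subsection{Duality}
For $u\in\cF_r$ and $v\in\cG_s$ define
\[
\langle u,v\rangle=\sum_j(Tu)_j(T'v)_j.
\]
This form is separately continuous on $\cF_{rs}\times\cG_{sr}$. By Lemma \ref{frame}(c) it is the usual pairing when $u$ or $v$ is a test function. In particular it is nondegenerate, and by density it is the only separately continuous extension of the usual pairing. For $b\in G_s$ we have
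\begin{equation}\label{transpose}
\langle u,S'b\rangle=\sum_jb_j(Tu)_j,
\end{equation}
since both sides are continuous in $u$ and agree on $\D(U)$.

If $L$ is a continuous linear form on $\cF_{rs}$, then $L\circ S$ is given by some $b\in G_s$, by Proposition \ref{kothe}(ii). By \eqref{transpose}, $L=L\circ S\circ T$ is the pairing with $S'b\in\cG_s$. Thus $\cF_{rs}$ and $\cG_{sr}$ are duals of one another, and we have seen that both are Mackey spaces. The case $r=s=0$ is statement (1).

\subsection{The two diagrams}
The space $\cF_{0s}$ is a dense topological subspace of the complete space $\cF_{1s}$, which is therefore its completion. By Proposition \ref{kothe}(iii), a nonempty set $B\subset\cF_{rs}$ is bounded exactly when $\env(TB)\in F_1$. This condition does not involve $s$. So $\cF_{r0}$ has the same bounded sets as the ultrabornological space $\cF_{r1}$, which is therefore its bornologification. We conclude that $\cF_{00},\cF_{10},\cF_{01},\cF_{11}$ carry the topologies $\I$, $\hat\I$, $\I^{born}$ and $\hat\I^{born}=\widehat{\I^{born}}$. If $\gamma$ is open, then $\gamma^c$ is closed, so $G_0=G_1$ and $\cF_{r0}=\cF_{r1}$. This proves (2), and (3) is the duality of $\cF_{rs}$ with $\cG_{sr}$.

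A bornological space among the $\cF_{rs}$ equals its bornologification $\cF_{r1}$, so it is ultrabornological. Finally $\cF_{11}$ is barrelled, and each of its nonempty bounded sets $B$ lies in the compact set $S[\env(TB)]$. So it is a Montel space, which completes the proof of (4). \qed

\section{Quasi-LB representations}\label{s:qlb}

Order $\N^\N$ pointwise. A locally convex space is \emph{quasi-LB} \cite{Va} if it is the union of an increasing family of Banach disks indexed by $\N^\N$. It is of \emph{class $\mathfrak G$} \cite{CO} if its dual is the union of an increasing family, indexed by $\N^\N$, of sets whose countable subsets are equicontinuous.

\begin{lemma}\label{resolution}
If $\gamma\subset X$ is a $G_\delta$ set, each of the spaces $\sD_r(\gamma)$, $\sE_r(\gamma)$ is the union of an increasing family of boxes indexed by $\N^\N$.
\end{lemma}

\begin{proof}
Write $\gamma^c=\bigcup_{m\in\N}H_m$ with $H_m$ compact. For each $m$ let $(O_{m,k})_{k\in\N}$ be a decreasing basis of relatively compact open neighborhoods of $H_m$. By compactness, $a\in\sD_1(\gamma)$ if and only if there are natural numbers $R_l$ and $R_{m,n}$ such that, for all $l$ and all $m,n\ge0$,
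\[
|a_j|\le R_lw_j^{R_l}\ \text{ if }j\in J_l,\qquad
|a_j|\le R_{m,n}w_j^{-n}\ \text{ if }p_j\in O_{m,R_{m,n}}.
\]
The space $\sD_0(\gamma)$ has the same description with $O_{m,R_{m,0}}$ in place of $O_{m,R_{m,n}}$, so that the neighborhood does not depend on $n$. For $\sE_r(\gamma)$, add a parameter $R$ and require $a$ to vanish on $J_l$ for $l>R$. In each case there are countably many parameters. For fixed values of them the conditions define a box, and this box increases with the parameters.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(5)]
Both $\gamma$ and $\gamma^c$ are $G_\delta$ sets. Lemma \ref{resolution} gives increasing families of boxes $[a^\alpha]$ and $[b^\alpha]$, $\alpha\in\N^\N$, with unions $F_r$ and $G_s$. The sets $S[a^\alpha]$ increase and cover $\cF_{rs}$. They are absolutely convex and compact, hence Banach disks, so $\cF_{rs}$ is quasi-LB. The sets $S'[b^\alpha]$ increase and cover its dual $\cG_s$. They are equicontinuous by \eqref{transpose}, so $\cF_{rs}$ is of class $\mathfrak G$. Exchanging the two families gives the same conclusions for $\cG_{sr}$.
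\end{proof}

\end{document}
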